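# Universality of anisotropic fluctuations and its breakdown in a solvable model of turbulent convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling of the second-order velocity structure function, in every SO(3) sector, for a model of homogeneous Rayleigh–Bénard convection. The model keeps pressure, buoyancy and the mean temperature gradient, and replaces the advecting velocity by a Kraichnan field of roughness $\xi$. Each exponent is the smaller of a zero-mode exponent and a dimensional one, passed on by buoyancy from the sector below. For $\xi\le2/3$ we prove that all anisotropic sectors are anomalous and universal. For the high sectors there is a threshold at $\xi=1$. At the Kolmogorov value $\xi=4/3$, the sectors $j=2,4$ are universal and every sector $j\ge6$ is changed by buoyancy, however weak.

---

The SO(3) decomposition [2,3] assigns a scaling exponent to each angular momentum $j$ of the small-scale fluctuations in a turbulent flow. These exponents are called *universal* if they do not depend on how the flow is driven. Convection is a demanding test, because buoyancy injects anisotropy at every scale. Biferale, Calzavarini, Toschi and Tripiccione [1] simulated a homogeneous Rayleigh–Bénard (HRB) cell. They found that the velocity projections decay more slowly than the buoyancy terms, i.e. are *anomalous*, and that for $j=4,6$ they match those of a mechanically forced flow. They concluded that anisotropic exponents are universal. The evidence is numerical and stops at $j=6$. The later review [4] lists the universality of the high sectors as unknown.

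Exact results exist for fields advected by Kraichnan's white-in-time velocity [5,6], including a passive vector with pressure [7–9]. In those works the dynamics is isotropic, so the sectors decouple. Buoyancy instead couples all sectors into an infinite chain. Rigorous studies of active fields with Kraichnan noise [10] address well-posedness, regularity and dissipation. We know of no exact result on anisotropic exponents in the presence of buoyancy.

In this Letter we solve the chain. This proves the picture of [1] in a range of parameters, for all $j$ at once, and shows where it fails. The proof concerns second-order statistics of a linear stochastic model, not the Navier–Stokes equations. For the nonlinear system we obtain only a conditional extension.

We first define the model and decompose it into sectors. We then state the scaling law and prove it. Finally we draw the consequences for anomalous scaling and for universality.

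Rescale the temperature fluctuation $\theta$ to velocity units and put $N^2=\alpha g\Delta T/H$. The model is

$$
\begin{aligned}
\partial_t\mathbf v+\mathbf w\cdot\nabla\mathbf v&=-\nabla p+\nu\nabla^2\mathbf v+N\theta\hat{\mathbf z}-\mu\mathbf v+\mathbf f,\qquad \nabla\cdot\mathbf v=0,\\
\partial_t\theta+\mathbf w\cdot\nabla\theta&=\kappa\nabla^2\theta+Nv_z-\mu\theta+f_\theta .
\end{aligned}\tag{1}
$$

The field $\mathbf w$ is Gaussian, isotropic, incompressible and white in time, with increment variance $\propto r^\xi$, $0<\xi<2$. The turnover time at scale $r$ is $r^\gamma$, where $\gamma=2-\xi$. The friction $\mu>N$ removes the runaway modes of HRB [11]. The case $N=0$ is the mechanically forced reference flow.

The forces are Gaussian and white in time, with a bounded, compactly supported spectrum $F(\mathbf k)$. We assume the statistical symmetries of the cell: rotations about $\hat{\mathbf z}$, vertical mirrors, and $\mathbf k\to-\mathbf k$.

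Let $\Phi(\mathbf k)$ be the spectral matrix of $U=(\mathbf v,\theta)$, let $\mathbb P$ be the transverse projector on velocities, and let $\Pi=\mathbb P\oplus1$. Gaussian averaging, as in [8], gives the inviscid balance

$$
\mathcal L\Phi+N(B\Phi+\Phi B)-2\mu\Phi+F=0,\qquad B=\begin{pmatrix}0&\mathbb P\hat{\mathbf z}\\(\mathbb P\hat{\mathbf z})^T&0\end{pmatrix},\tag{2}
$$

$$
\mathcal L\Phi=\int\Omega\,\Big[\Pi_k\Phi(\mathbf q)\Pi_k-\tfrac12\{\Pi_k\Pi_q\Pi_k,\Phi(\mathbf k)\}\Big]d\mathbf q,\qquad \Omega\propto\frac{|\mathbf k\times\mathbf q|^2}{|\mathbf k-\mathbf q|^{5+\xi}} .
$$

The same equation describes the freely growing system without friction, averaged in time with weight $e^{-2\mu t}$. In that case $F$ is the initial spectrum.

A *steady state* is a bounded, integrable, symmetric solution of (2), in the sense of distributions on $\mathbf k\neq0$. To construct one, truncate $\Omega$ to $k,q\le n$ and $|\mathbf k-\mathbf q|\ge1/n$, keeping viscosity if desired. The evolution then preserves positivity. Since $\mathcal L\Pi=0$, $\int\mathrm{tr}\,\mathcal L\Phi=0$ and $\|B\|\le1$, its stationary solution obeys

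$$
\|\Phi\|_\infty\le\frac{\|F\|_\infty}{2(\mu-N)},\qquad \int\mathrm{tr}\,\Phi\le\frac{\int\mathrm{tr}\,F}{2(\mu-N)} .\tag{3}
$$

Any weak limit as $n\to\infty$ and $\nu,\kappa\to0$ is a steady state. Uniqueness is shown below. Our observables are the Legendre projections $S_j$ in

$$
\langle(\delta\mathbf v\cdot\hat{\mathbf r})^2\rangle=\sum_{j\ \rm even}S_j(r)P_j(\hat r_z).
$$

We now decompose (2), using Mellin transforms as in [9,12]. Put $x=\hat k_z$ and let $\nabla_S$ be the covariant derivative on the unit sphere. An odd sector $j$ contains only the velocity–temperature vector $P_j'(x)\,\mathbb P\hat{\mathbf z}$. An even sector contains the temperature harmonic $P_j$ and the velocity tensors

$$
E_j=P_j\mathbb P,\qquad Z_j=\nabla_S\nabla_SP_j+\tfrac12j(j+1)P_j\mathbb P\quad(j\ge2).
$$

Normalize this orthogonal basis, and let $\tilde\Phi_j(s)$ be the coordinates of $\int_0^\infty k^{s+2}\Phi\,dk$ in sector $j$. They are analytic for $-3<\mathrm{Re}\,s<0$.

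Write $\mathcal M\Phi=\int\Omega\,[\Phi(\mathbf q)-\Phi(\mathbf k)]d\mathbf q$. Then

$$
\mathcal L\Phi=\Pi(\mathcal M\Phi)\Pi+\tfrac12ck^\gamma\{\mathbb P,\Phi\},\qquad ck^\gamma\mathbb P=\int\Omega\,\mathbb P\hat{\mathbf q}\hat{\mathbf q}\mathbb P\,d\mathbf q .
$$

In a suitable unit of time, $\mathcal M$ is the Fourier transform of $2^\gamma r^\xi[(1+\frac\xi2)\delta_{ab}-\frac\xi2\hat r_a\hat r_b]\partial_a\partial_b$. The transform of $k^{-3-s}Y_\ell$ is proportional to $2^{-s}r^sY_\ell\,\Gamma(\frac{\ell-s}2)/\Gamma(\frac{\ell+3+s}2)$. Hence $\mathcal M$ multiplies $k^{-3-s}Y_\ell$ by $k^\gamma m_\ell$, where

$$
m_\ell=-H_\ell\,\frac{y_\ell-y}{p_\ell-y},\qquad H_\ell=4\,\phi\big(\tfrac{\ell+\gamma-s}2\big)\,\phi\big(\tfrac{\ell+3+s}2\big),\qquad \phi(t)=\frac{\Gamma(t+\xi/2)}{\Gamma(t)},\tag{4}
$$

$$
y=s(s+1+\xi),\qquad y_\ell=(1+\tfrac\xi2)\ell(\ell+1),\qquad p_\ell=\ell(\ell+1+\xi),\qquad z_\ell=(\ell+\gamma)(\ell+3).
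$$

These functions are invariant under $s\to\gamma-3-s$, so they depend only on $y$. The points $p_\ell$ and $z_\ell$ correspond to $s=\ell$ and $s=\ell+\gamma$. Thus $p_\ell<z_\ell<p_{\ell+2}$, and also $p_\ell\le y_\ell$.

The operator $\mathcal M$ acts on each Cartesian component through its orbital momentum $\ell$. Put $A^2=j(j-1)$ and $A'^2=(j+1)(j+2)$. The tensors with $\ell=j\mp2$ are $\partial\partial(k^jP_j)$ and $\partial\partial(k^{-j-1}P_j)$, with transverse parts $Z_j-\frac12A^2E_j$ and $Z_j-\frac12A'^2E_j$. In units of $\|P_j\|^2$, the squared norms of these two tensors are $A^2(4j^2-1)$ and $A'^2(2j+1)(2j+3)$. Those of $E_j$ and $Z_j$ are $2$ and $A^2A'^2/2$. After normalization, the transverse parts have coordinates

$$
a_-=\frac{(-A,A')}{\sqrt{2(2j+1)(2j-1)}},\qquad a_+=\frac{(-A',A)}{\sqrt{2(2j+1)(2j+3)}} .
$$

Set $Q_\pm=a_\pm a_\pm^T$ and $Q_0=1-Q_--Q_+$. Splitting the vectors likewise into $\ell=j\mp1$, we obtain the velocity and mixed symbols of $\mathcal L$:

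$$
\begin{aligned}
\Lambda_j&=m_{j-2}Q_-+m_jQ_0+m_{j+2}Q_++c&&(j\ge2\text{ even}),\\
\Lambda_j&=\frac{(j+1)m_{j-1}+jm_{j+1}}{2j+1}+\frac c2&&(j\text{ odd}),\\
\Lambda_0&=\tfrac23m_0+\tfrac13m_2+c .
\end{aligned}\tag{5}
$$

The temperature symbol is $m_j$. The identity $\mathcal L\Pi=0$ means that $\Lambda_0$ vanishes at $s=-3$, i.e. at $y=z_0$. Therefore $c=\frac25H_2(z_0)$. As a check, $\Lambda_0=0$ reproduces Eq. (3.5) of [8] in three dimensions.

Let $L_j$ be the full symbol: $\Lambda_j\oplus m_j$ for even $j$ and $\Lambda_j$ for odd $j$. Buoyancy is a vector operator which exchanges even and odd sectors, so it connects $j$ only to $j\pm1$, through constant matrices $B_j^\pm$. Test (2) against radial cutoffs written as Mellin integrals. Since $\mathcal L$ is symmetric, for $\gamma-3<\mathrm{Re}\,s<0$ we get

$$
-L_j(s)\tilde\Phi_j(s)=\big[\tilde F_j-2\mu\tilde\Phi_j+NB_j^-\tilde\Phi_{j-1}+NB_j^+\tilde\Phi_{j+1}\big](s-\gamma).\tag{6}
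$$

Equation (6) offers two sources of scaling. One is a zero $\sigma_j$ of $\det\Lambda_j$, a zero mode. The other is the exponent of sector $j-1$ raised by $\gamma$, which is the analogue of the dimensional matching in [1]. Accordingly, define

$$
\zeta_0=\gamma,\qquad \zeta_j=\min(\sigma_j,\ \zeta_{j-1}+\gamma)=\min_{0\le i\le j}\big[\sigma_i+(j-i)\gamma\big].\tag{7}
$$

**Theorem.** *Let $N>0$ and let $j\ge2$ be even. The steady state is unique, and for some $\delta>0$*

$$
S_j(r)=r^{\zeta_j}\pi_j(\ln r)+O(r^{\zeta_j+\delta}),\qquad r\to0 .\tag{8}
$$

*Here $\pi_j$ is a polynomial depending linearly on $F$, and it is constant if the minimum in (7) is attained once. If $\zeta_j=\sigma_j$, then $\pi_j\ne0$ for all $F$ outside a proper subspace. The same holds if $\zeta_j<\sigma_j$, except possibly for a countable set of $\xi$ that does not contain $4/3$. For $N=0$ the statement holds with $\zeta_j=\sigma_j$.*

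The proof needs the position of the leading zero modes, and the absence of complex zeros to their left. Velocity zero modes were computed numerically and perturbatively in [7,8]. Their closeness to an infrared pole was also noticed, within a closure, in [13].

**Lemma.** *$\det\Lambda_j$ has a simple real zero $\sigma_j$, and $\Lambda_j^{-1}$ has no other singularity in $\gamma-3<\mathrm{Re}\,s\le\sigma_j$. Moreover,*

$$
\begin{gathered}
\sigma_0=\gamma,\qquad \gamma<\sigma_1,\sigma_2<2,\qquad j-1<\sigma_j<j-1+\gamma\quad(j\ge3\text{ odd}),\\
j-2<\sigma_j<j-2+\gamma/2\quad(j\ge4\text{ even}).
\end{gathered}\tag{9}
$$

*Proof.* The strip in question is mapped into the half-plane $\mathrm{Re}\,y\le y(\sigma_j)$, so we work with $y$. From (4), $H_\ell=H_{\ell+2}(z_\ell-y)/(p_{\ell+2}-y)$. Iterating and using Stirling's formula gives

$$
\frac{H_\ell(y)}{H_\ell(\eta)}=\prod_{n=\ell,\ell+2,\dots}\frac{z_n-y}{z_n-\eta}\;\frac{p_{n+2}-\eta}{p_{n+2}-y}.\tag{10}
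$$

The zeros and poles interlace. For $\mathrm{Re}\,y\le\eta<z_\ell$ it follows that $|H_\ell(y)|\ge H_\ell(\eta)>0$, and that $0\le\arg H_\ell<\pi/2$ when $\mathrm{Im}\,y\le0$.

*High sectors.* Let $j\ge4$ be even, $y_*=\min(y_{j-2},z_{j-2})$ and $\mathrm{Re}\,y\le y_*$. Since $\phi$ increases,

$$
|m_j|\ge H_j(z_{j-2})=4\phi(1)\,\phi\big(\tfrac{2j+1+\gamma}2\big)\ge\tfrac52c .
$$

We have $\Lambda_j/m_j=Q_0+\rho_-Q_-+\rho_+Q_++c/m_j$, where

$$
\rho_-=\frac{(y_{j-2}-y)(z_{j-2}-y)}{(p_{j-2}-y)(y_j-y)},\qquad \rho_+=\frac{(y_{j+2}-y)(p_j-y)}{(y_j-y)(z_j-y)} .
$$

Also $|a_-|^2\le\frac13$ and $|a_-|^2+|a_+|^2\le\frac6{11}$, so $Q_0\ge\frac5{11}$.

The two factors $(y_{j+2}-y)/(y_j-y)$ and $(p_j-y)/(z_j-y)$ have arguments of opposite sign, each smaller than $\pi/2$ in size. Hence $\mathrm{Re}\,\rho_+>0$. On the line $\mathrm{Re}\,y=y_*$ the same reasoning gives $\mathrm{Re}\,\rho_-\ge0$, after splitting off the factor $(y_*-y)/(p_{j-2}-y)$. At infinity $\rho_-\to1$.

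On the boundary of a large half-disc, the Hermitian part of $\Lambda_j/m_j$ is therefore at least $\frac5{11}-\frac25>0$, and the determinant has winding number zero. Inside, the determinant has one simple pole, at $p_{j-2}$. Its residue is nonzero because $Q_0+\rho_+Q_++c/m_j$ is positive there. So there is exactly one zero, which must be simple and real. It lies in $(p_{j-2},y_*)$, since $\rho_->0$ to the left of the pole.

The same count applies to $\Lambda_{j-1}/m_j=(j\rho_-+j-1)/(2j-1)+c/(2m_j)$, whose real part on the contour is at least $\frac37-\frac15$. This gives the odd case.

For the bound $\gamma/2$, take $s=j-2+\gamma/2$. If $y\ge y_*$ there is nothing to prove. Otherwise, note that

$$
\frac{z_{j-2}-y}{y-p_{j-2}}=\frac{2j-1+\gamma/2}{2j-1-\gamma/2}\le\frac43,\qquad p_j-y\le p_j-p_{j-2}\le y_j-y_{j-2}.
$$

It follows that

$$
(y_j-y)\,\Lambda_j/m_j\ \ge\ \tfrac5{11}(y_j-y)-\tfrac49(y_{j-2}-y)-\tfrac25(y_j-y_{j-2})>0 .
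$$

The determinant is negative just to the right of the pole, so the zero precedes this point.

*Low sectors.* Put $h=c/H_2$ and $K_j=-(p_2-y)\Lambda_j/H_2$. Using $z_0=p_2-5\xi$, $y_2=p_2+\xi$ and $y_4=z_2+15\xi$, we find

$$
\begin{gathered}
K_0=(p_2-y)(1-h)-3\xi,\qquad K_1=(p_2-y)(1-h/2)-3\xi,\\
K_2=(p_2-y)\Big[1-h+\frac{15\xi}{z_2-y}Q_+\Big]+\xi G,\qquad G=1-6Q_--Q_+ .
\end{gathered}\tag{11}
$$

Here $G\ge-2$, $G_{11}=\frac37$, $G_{22}=-\frac{10}7$ and $(Q_+)_{22}=\frac1{35}$.

On the real axis $h$ increases, and $h(z_0)=\frac25$. Let $\eta$ be the largest $y\le p_2$ with $h\le1$. For $\mathrm{Re}\,y<\eta$ and $\mathrm{Im}\,y=-t<0$, we have $|h|<1$ and $\mathrm{Im}\,h\le0$. Hence $\mathrm{Im}[(p_2-y)h]<t$, so $\mathrm{Im}\,K_j$ is positive definite and there are no complex zeros. The same estimate gives $dK_j/dy<0$ on the real axis.

At $y=z_0$ we have $K_0=0$ and $K_1,K_2\ge\xi$. At $y=\eta$, either $y=p_2$ or $h=1$, and in both cases $K_1<0$ and $(K_2)_{22}<0$. Finally, $(K_2)_{11}>0$ throughout. So exactly one eigenvalue of each of $K_1,K_2$ crosses zero in $(z_0,\eta)$, and it does so transversally. ∎

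The proof also shows that $\Lambda_j$ is negative definite for real $y$ to the left of its first zero and its first pole. By (4), $1/m_j$ is analytic for $\gamma-3<\mathrm{Re}\,s<j$ if $j\ge2$, while the first pole of $1/m_0$ is a simple one at $s=\gamma$.

*Proof of the theorem.* We begin with uniqueness. Let $\Phi$ solve (2) with $F=0$, and consider the line $\mathrm{Re}\,s=(\gamma-3)/2$, where $y$ is real and negative. By the estimates above, $L_j$ is negative definite there, with an inverse bounded uniformly in $j$. Since $k^{-\gamma/2}\Phi\in L^2$, Plancherel's theorem and (6) show that both $\tilde\Phi(s-\gamma)$ and $\tilde\Phi(s)$ are square integrable on the line. Pairing (6) with $\tilde\Phi(s)$ gives $0\le-2(\mu-N)\|\Phi\|_2^2$, so $\Phi=0$. The steady state is thus linear in $F$, and we may allow $F$ of either sign.

Next, (6) continues every $\tilde\Phi_j$ to the right in steps of $\gamma$, since $\tilde F$ is analytic for $\mathrm{Re}\,s>-3$. As $|\mathrm{Im}\,s|\to\infty$, $L_j\sim-H_j$ and $|H_j|\sim|s|^\xi$. Each vertical strip therefore contains finitely many poles, and $\tilde\Phi_j$ is bounded away from them.

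From (7) and (9), $\zeta_j\le\zeta_{j-1}+\gamma$ and $\zeta_j<\zeta_{j+1}+\gamma$. Induction on $n$ in (6) then shows that all $\tilde\Phi_j$ are analytic for $\mathrm{Re}\,s<\min(\zeta_j,n\gamma)$. On the line $\mathrm{Re}\,s=\zeta_j$, friction and sector $j+1$ contribute no singularity. By induction on $j$, the only possible pole on this line is at $s=\zeta_j$. Its order is at most the number of minimizers in (7).

To return to physical space, write $S_j=2[C_j(0)-C_j(r)]$, where $C_j$ is the projection of the longitudinal correlation. By rotational covariance, $C_j$ can be read off at $\hat{\mathbf r}=\hat{\mathbf z}$. Only the poloidal entry of $\Phi$ then contributes, with weight $1-x^2$. This entry is $P_j$ for $E_j$, and $\frac12(1-x^2)P_j''$ for $Z_j$.

Put $J=\int_0^1x^sP_j\,dx$ and $D=(s+2-j)(s+3+j)$. The relation $J(s+2)=(s+1)(s+2)J(s)/D$ and integration by parts give

$$
\int_0^1x^s(1-x^2)P_j\,dx=\frac{[2s+4-j(j+1)]J}{D},\qquad \int_0^1x^s(1-x^2)^2P_j''\,dx=\frac{A^2A'^2J}{D}.
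$$

The radial integral supplies the factor $\Gamma(-s)\cos(\pi s/2)$. For $-1<\mathrm{Re}\,s<0$ we obtain, up to a nonzero constant,

$$
\tilde C_j(s)=\int_0^\infty C_j\frac{dr}{r^{1+s}}=2^{-s}\frac{\Gamma(\frac{j-2-s}2)}{\Gamma(\frac{j+5+s}2)}\;R_j\cdot\tilde\Phi_j^{v},\qquad R_j=\big(2s+4-j(j+1),\,AA'\big),\tag{12}
$$

where $\tilde\Phi^v_j$ is the velocity part of $\tilde\Phi_j$. The kernel in (12) is $O(|s|^{-5/2-\mathrm{Re}\,s})$, so the inversion contour may be moved past $\zeta_j$.

The Gamma function has one pole with $s<j$, at $s=j-2$. For $j=2$ it produces $C_2(0)$. For $j\ge4$ it cancels, as we now show. From (5), the adjugate of $\Lambda_j$ satisfies

$$
\mathrm{adj}(\Lambda_j)\,a_-=\frac{(m_j+c)\,\big(-A(1-b),\,A'(1+b)\big)}{\sqrt{2(4j^2-1)}},\qquad b=\frac{m_{j+2}-m_j}{(2j+3)(m_j+c)} .\tag{13}
$$

This vector is finite at $s=j-2$, where $\det\Lambda_j$ has a pole and $R_j$ is parallel to $a_-$. So $R_j\Lambda_j^{-1}$ vanishes there, which removes the pole. This proves (8).

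It remains to show that the amplitude is nonzero. Two consequences of (13) are needed. With $u=s-j+2$,

$$
\begin{aligned}
a_+\cdot\mathrm{adj}(\Lambda_j)a_-&=(m_j+c)\,a_+\cdot a_-,\\
R_j\cdot\mathrm{adj}(\Lambda_j)a_-&\propto(m_j+c)\big[j^2+j+1-u+b\,(s+j+3)\big].
\end{aligned}\tag{14}
$$

Neither vanishes for $0<s\le\sigma_j$. Indeed $u<2$, $s+j+3<2j+3$, and $(2j+3)b=(\rho_+-1)/(1+c/m_j)$. For $j\ge4$ the last quantity is at least $-\frac53$. For $j=2$ it is at least $-1$, because $\rho_+-1\ge-\xi/(y_2-y)$ and $1+c/m_2\ge\xi/(y_2-y)$.

We also need the upward couplings $B_j^-$. If the mixed entry of $\Phi$ is $\varphi\,\mathbb P\hat{\mathbf z}$, then $B\Phi+\Phi B$ has toroidal entry $0$, and poloidal and temperature entries both equal to $2(1-x^2)\varphi$. Its mixed coefficient is the sum of the poloidal and temperature entries of $\Phi$.

The highest sector present is fixed by the leading coefficients in $x$. For velocity coordinates $(e_1,e_2)$, the leading toroidal and poloidal coefficients are proportional to $A'e_1+Ae_2$ and $A'e_1-Ae_2$. So buoyancy enters an even velocity block along $a_-$ and leaves it through $a_+$. By (14), crossing a sector $l$ upward multiplies the amplitude by a nonzero constant times

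$$
\tau_l=\frac1{\Lambda_l}\quad(l\text{ odd}),\qquad \tau_l=\frac{m_l+c}{\det\Lambda_l}+\frac1{m_l}\quad(l\text{ even}).\tag{15}
$$

Let $i$ be the largest minimizer in (7), and put $n_0=j-i+1$. Choose $F$ in sector $i$, with $\tilde F_i(\sigma_i-\gamma)\neq0$. Take it along $a_-$ if $i\ge2$ is even, and in the temperature if $i=0$.

Replace $F$ by $\lambda^{-3}F(\mathbf k/\lambda)$. This multiplies $\tilde F(s)$ by $\lambda^s$. By (3), $\tilde\Phi(s)=O(\lambda^{\mathrm{Re}\,s})$ for $-3<\mathrm{Re}\,s<0$. Iterate (6) $n$ times, with $n$ chosen so that $\zeta_j-n\gamma\in[-\gamma,0)$. Then $n>n_0$, since $\sigma_i\ge\gamma$.

As $\lambda\to\infty$, only the direct path $i\to i+1\to\dots\to j$ survives in $\lambda^{n_0\gamma-s}\tilde C_j(s)$, uniformly on a small circle around $\zeta_j$. Its first factor has a simple pole at $s=\zeta_j$. Its last factor, which includes the kernel of (12), is nonzero by (14). Hence $\tilde C_j$ has a pole for large $\lambda$, provided that

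$$
\tau_l(s_l)\ne0,\qquad s_l=\sigma_i+(l-i)\gamma<\sigma_l,\qquad i<l<j .\tag{16}
$$

If $\zeta_j=\sigma_j$ there is no such $l$. The same is true for $N=0$, where the sectors decouple. In general, (16) holds whenever $\Lambda_l(s_l)$ is negative definite, since every term of (15) is then negative. This is automatic for $l\le2$. For $l\ge3$ it holds when $s_l$ precedes the first pole of $\Lambda_l$, which we verify below for $\xi=4/3$.

It also holds for fixed $i$ and $l\ge3$ when $\xi$ is close to $2$. Odd $i\ge3$ never minimize (7), because $\sigma_i+\gamma>\sigma_{i+1}$. For even $i\ge4$, $s_l\to i-2$ by (9). For $i\le2$, $s_l$ stays below $2$, because $H_2\to10-y$ and $c\to4$, so that $\eta\to6<p_2=10$.

Simple zeros depend analytically on $\xi$. Thus, for $l\ge3$, $\tau_l(s_l)$ is a meromorphic function of $\xi$ which is not identically zero. The zeros of these functions form the countable exceptional set. ∎

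We now turn to anomalous scaling and universality. Call an even sector *anomalous* if $\sigma_j<\zeta_{j-1}+\gamma$. It then follows a pure power law, with the same exponent in the convective and the mechanically forced flow. If instead $\sigma_j>\zeta_{j-1}+\gamma$, the two flows have different exponents, for the forcings and values of $\xi$ allowed by the theorem.

**Corollary.**

*(a) For $\xi\le2/3$, every even sector $j\ge2$ is anomalous. For $\xi<1$, all but finitely many are.*

*(b) For $\xi>1$ and all large $j$, $\zeta_j=j\gamma+\mathrm{const}<\sigma_j$.*

*(c) For $\xi=4/3$, the sectors $j=2,4$ are anomalous, with $1<\sigma_2<\frac53$ and $2<\sigma_4<\frac73$. For every $j\ge6$,*

$$
\zeta_j=\sigma_4+\tfrac23(j-4)<j-2<\sigma_j .\tag{17}
$$

*Proof.* (a) For $j=2$ we have $\sigma_2<2\le2\gamma<\zeta_1+\gamma$. For $j\ge4$, write $\sigma_i=i-2+u_i$. We need

$$
(j-i)(\gamma-1)+u_i-u_j>0\qquad\text{for all } i<j .
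$$

By (9), $u_j<\gamma/2$, every $u_i$ is positive, and $u_i>1$ for odd $i$. This settles odd $i$. It also settles even $i$ when $2(\gamma-1)\ge\gamma/2$, i.e. when $\xi\le2/3$.

For $\gamma>1$ only bounded $j-i$ remain, and it suffices that $u_j$ converges along even $j$. At fixed $u\in(0,\gamma)$, as $j\to\infty$,

$$
\det(\Lambda_j/m_j)\to\frac14\Big[2-\frac{\gamma-u}{u}+\frac{2-u}{2+\gamma-u}\Big].
$$

This limit increases with $u$ and changes sign once. Hence $u_j\to1+\gamma/2-\sqrt{1+\gamma/2}$.

(b) For $\gamma<1$ we have $\sigma_i-i\gamma\to\infty$, so the minimizers in (7) do not depend on $j$ once $j$ is large.

(c) Regrouping the factors in (10) gives $h\le\frac25(z_2-z_0)/(z_2-y)$ for $z_0\le y\le p_2$. At $s=1$ this yields $h\le\frac{34}{75}<\frac12$, while $p_2-y=4\xi$. So $K_1,K_2>0$ by (11), and $\sigma_1,\sigma_2>1$.

At $s=\frac53$ we have $p_2-y=\frac32\xi$ and $h\ge\frac25$. Then $(K_2)_{22}\le\xi(\frac{36}{35}-\frac{10}7)<0$, so $\sigma_2<\frac53$.

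Therefore $\zeta_1+\gamma>\frac53>\sigma_2$ and $\zeta_3+\gamma>\frac73>\sigma_4$. For $l\ge5$, the number $\sigma_4+\frac23(l-4)$ lies below the first pole of $\Lambda_l$, which is $l-1$ for odd $l$ and $l-2$ for even $l$. This proves (17), and also (16) at $\xi=4/3$. ∎

The numerical zero modes of [7], quoted in [13] as $1.252$, $2.019$ and $4.048$ for $j=2,4,6$, lie inside these brackets. A hand evaluation of (11) puts $\sigma_2$ nearer to $1.35$. We have not traced this difference, and only the brackets are used above.

The expansion (8) survives the true nonlinearity under a bound on third moments. Replace $\mathbf w$ by $\mathbf w+\mathbf v$ in (1). Suppose that there is a homogeneous symmetric steady state, with bounded integrable spectrum, such that

$$
|\langle\delta\mathbf v\,\delta U\,\delta U\rangle|\le C\min(r^{\varsigma},r^{-2}),\qquad\varsigma>1 .\tag{18}
$$

*Then (8) holds, with some polynomial $\pi_j$, in every sector with $\zeta_j<\varsigma-1+\gamma$.*

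To see this, note that (2) acquires the projected Fourier transform of the divergence of the tensor in (18). Its Mellin coordinates are integrals of that tensor against $r^{-4-s}$, multiplied by Gamma ratios of size $|s|^{5/2+\mathrm{Re}\,s}$. They are analytic for $-3<\mathrm{Re}\,s<\varsigma-1$. The continuation of (6) is therefore unchanged for $\mathrm{Re}\,s<\varsigma-1+\gamma$. It now gives $\tilde\Phi_j=O(1+|s|^{1/2+\mathrm{Re}\,s})$, which is still integrable against the kernel in (12).

For example, at $\xi=1/2$ the bound $y(\sigma_4)<y_2$ gives $\sigma_4<2.1$. So $\varsigma=1.6$ suffices for $j=2,4$, against the dimensional value $3\gamma/2=2.25$. We have not proved that steady states obeying (18) exist.

To conclude, we have two main results. First, zero modes can dominate a force that acts at all scales and couples all sectors. The anomalous and universal scaling inferred in [1] is a theorem in this model, for every $j$, when $\xi\le2/3$.

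Second, this dominance has a limit. At large $j$ the zero-mode exponents grow by $1$ per unit of angular momentum, whereas buoyancy carries anisotropy upward at a cost of $2-\xi$ per unit. For $\xi>1$ buoyancy eventually wins, and at the Kolmogorov roughness it does so from $j=6$ onward. Agreement between two flows in the lowest sectors therefore does not imply universality of the whole spectrum.

This need not conflict with the data of [1], which concern higher orders in a nonlinear flow. Heuristically, large-scale strain raises $j$ by two units at the cost of one turnover time [14], and could mask the effect of buoyancy in both flows compared there. Whether it does so in Navier–Stokes turbulence remains open.
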